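\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumitem, url}
\usepackage{microtype}
\usepackage[parfill]{parskip}
\usepackage[colorlinks,citecolor=cyan,linkcolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\parttitle}[1]{\vspace{0.5cm}\begin{center}\large\textbf{#1}\end{center}}

\begin{document}

\title[Direct constructions of genus one Birkhoff sections]{Direct constructions of genus one Birkhoff sections for Penner type and totally periodic Anosov flows}
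\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsang proved that a transitive Anosov flow with orientable foliations has a genus one Birkhoff section if (i) it has a Birkhoff section with Penner type first return map, or (ii) it is totally periodic. We give shorter proofs of both statements, which use neither horizontal Goodman surgery nor veering triangulations. Case (i) comes down to a conjugation identity in $\mathrm{SL}_2\Z$. Case (ii) is a descent by two explicit Fried sums.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $\phi^t$ be a flow on a closed oriented $3$-manifold. A \textbf{Birkhoff section} for $\phi^t$ is a compact surface that is bounded by closed orbits, has embedded interior transverse to the flow, and meets every sufficiently long orbit segment. Away from the boundary orbits, the flow is then the suspension of a surface map.

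Fried \cite{Fri83} constructed such a surface for every transitive Anosov flow, and showed that its first return map is pseudo-Anosov. When the surface has genus one and the stable and unstable foliations are orientable, this map is a hyperbolic automorphism of the torus with finitely many points removed. One expects that this can always be arranged.

\begin{conj}[Christy, Fried, Ghys] \label{conj:main}
Every transitive Anosov flow with orientable stable and unstable foliations has a Birkhoff section of genus one.
\end{conj}

The purpose of this paper is to give simpler proofs of the two cases established by Tsang in \cite{Tsa24b}.

\begin{thm}[Tsang] \label{thm:penner}
An Anosov flow with orientable stable and unstable foliations has a genus one Birkhoff section whenever the first return map of one of its Birkhoff sections is a Penner type pseudo-Anosov map.
\end{thm}

\begin{thm}[Tsang] \label{thm:periodic}
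A transitive Anosov flow with orientable stable and unstable foliations has a genus one Birkhoff section whenever it is totally periodic.
\end{thm}

Here a map is of \textbf{Penner type} if it is a product of positive Dehn twists on components of a multicurve $\alpha$, negative Dehn twists on components of a multicurve $\beta$, and a homeomorphism preserving both, where $\alpha \cup \beta$ fills; see Section \ref{subsec:penner}. An Anosov flow on a graph manifold is \textbf{totally periodic} if, in each Seifert piece, the fiber is freely homotopic to a closed orbit up to powers.

\subsection{Almost equivalence without horizontal surgery}

Two flows are \textbf{almost equivalent} if they become orbit equivalent once finitely many closed orbits are removed from each. Both theorems amount to an almost equivalence with the suspension of a torus map.

In \cite{Tsa24b}, these equivalences come from the main theorem of \cite{Tsa24a}, which says that horizontal Goodman surgery preserves the almost equivalence class. Theorem \ref{thm:penner} further requires a correspondence between that surgery and a surgery on veering triangulations, and a uniqueness theorem for the flow attached to a triangulation. Theorem \ref{thm:periodic} requires the existence and uniqueness of totally periodic flows with given combinatorics, several moves on graphs, and a case analysis.

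We use none of this. At each step we name the closed orbits to be removed and exhibit the new section. Besides classical facts about hyperbolic flows and pseudo-Anosov maps, our inputs are Goodman--Fried surgery and the existence of transverse tori in a totally periodic flow.

\subsection{Sketch of proof of Theorem \ref{thm:penner}}

The mapping torus of the Penner type map is obtained from a circle bundle over a punctured square-tiled torus by twisting along curves that cover the rows and columns. If all these curves cover with degree one, a genus one section can be read off.

Over a row, the flow can be modelled by a family of linear flows on tori. An identity in $\mathrm{SL}_2\Z$ shows that, after removing closed orbits from two of these tori, a curve of degree $a$ can be traded for $a$ curves of degree one. The model flow is not pseudo-Anosov, but its first return map is a product of monotone shears. This lets us transfer the conclusion to the given flow.

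\subsection{Sketch of proof of Theorem \ref{thm:periodic}}

A totally periodic flow has a family of transverse tori that meets all but finitely many orbits. We take a simplest such family in the almost equivalence class, and suppose that it misses some orbit. Inserting a parallelogram simplifies the family, unless it is a single torus on which closed stable and unstable leaves cross once. In that case, inserting two quadrilaterals and eight triangles catches one of the missed orbits. So the simplest family meets every orbit.

\subsection{History and sources}

Conjecture \ref{conj:main} holds for geodesic flows of hyperbolic surfaces \cite{Fri83} and of many orbifolds \cite{Deh26}. Tsang \cite{Tsa26} has reduced the case of all graph manifolds to Theorem \ref{thm:periodic}. Barthelm\'e, Salmoiraghi and Tsang \cite{BST26} prove a variant in which one more surgery is allowed. We make no progress on the conjecture itself. We know of no earlier proofs of the two theorems besides those in \cite{Tsa24b}.

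Several of our ideas are borrowed. The circle bundle description, and the plan of changing the slopes of the twist curves, come from \cite{Tsa24b}. Our identity \eqref{eq:key} replaces the commuting squares of surgeries used there. The fact that surgery on an orbit lying in a surface twists that surface is also exploited in \cite{BBMY26} and \cite{BST26}.

The parallelogram is Minakawa's, written up for suspension flows by Dehornoy and Shannon \cite{DS26}. We adapt it to tori that miss some orbits. The signed graph in Section \ref{subsec:graph} is essentially Tsang's total flow graph. Our two moves do the work of his gluing and insertion moves, the second of which he credits to Fenley, Purcell and Shannon.

\subsection{Outline of paper}

Part 1 consists of Section \ref{sec:prelim} and states the background results. Part 2 sets up the model flows in Section \ref{sec:diagrams} and proves Theorem \ref{thm:penner} in Section \ref{sec:pennerproof}. Part 3 describes the transverse tori in Section \ref{sec:near}, constructs the two moves in Section \ref{sec:moves}, and proves Theorem \ref{thm:periodic} in Section \ref{sec:periodicproof}. Parts 2 and 3 can be read in either order.

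\parttitle{Part 1. Background}

\section{Preliminaries} \label{sec:prelim}

\subsection{Anosov flows}

From now on, Anosov flows are smooth and transitive, live on closed oriented $3$-manifolds, and have oriented stable and unstable foliations. (A flow with a pseudo-Anosov first return map is transitive.) These foliations are $C^1$ \cite{HPS77}. On a transverse surface we draw stable leaves vertically and unstable leaves horizontally. Each closed orbit bounds two stable and two unstable \textbf{half-leaves}.

A \textbf{suspension Anosov flow} is one with a torus as a global cross section. If $\phi^t$ is almost equivalent to such a flow, then the punctured torus is carried to the interior of a genus one Birkhoff section of $\phi^t$, up to sliding along orbits. This is the standard dictionary between sections and surgeries \cite{Fri83}.

\subsection{Pseudo-Anosov maps}

We use the following facts from \cite{FLP79}. A mapping class with no periodic essential nonperipheral curve contains a pseudo-Anosov map, which is unique up to conjugacy. Geometric intersection numbers grow under its iterates like the powers of its dilatation $\lambda$.

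Call a pseudo-Anosov map \textbf{oriented} if its foliations have orientations that it preserves. This holds exactly when $+\lambda$ is the leading eigenvalue on first homology; see \cite[Lemma 4.3]{BB07} and its proof. An oriented map has an even number of prongs at each puncture. It therefore remains pseudo-Anosov when orbits of punctures are filled in.

\begin{lemma} \label{lemma:transfer}
Let $g$ be a diffeomorphism of a closed surface $S$ preserving a finite set $X$. Suppose $g|_{S \setminus X}$ is isotopic to an oriented pseudo-Anosov map $f$. Let $g'$ be a homeomorphism of a finite-type surface $S'$ preserving a finite set $X'$. Suppose the suspension flows of $g|_{S \setminus X}$ and $g'|_{S' \setminus X'}$ are orbit equivalent.

Then $g'$ is isotopic on $S'$ to an oriented pseudo-Anosov map whose suspension flow is almost equivalent to that of $f$.
\end{lemma}

\begin{proof}
The surface $S' \setminus X'$ is a fiber of the mapping torus of $g|_{S \setminus X}$. Its cohomology class $u$ is positive on the closed orbits of the suspension of $g$. Periodic orbits of pseudo-Anosov maps persist under isotopy: up to positive multiples, every closed orbit of the suspension of $f$ is freely homotopic to one of $g$ \cite{Han85, Boy94}. So $u$ is positive on the former orbits too.

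By the theorems of Thurston \cite{Thu86} and Fried \cite{Fri82}, the classes that are nonnegative on these orbits form the closed cone over a fibered face. A fibered class in this cone lies in its interior, and its fiber is isotopic to a cross section of the suspension of $f$. The first return map of that section is an oriented pseudo-Anosov map isotopic to $g'|_{S' \setminus X'}$. Now fill in $X'$.
\end{proof}

\subsection{Fried sums and Goodman--Fried surgery}

\begin{defn}
A \textbf{patchwork} $P$ for an Anosov flow is a finite set of transverse polygons, with a pairing of their sides, such that:
\begin{itemize}
\item The sides are transverse to both foliations.
\item Paired sides are joined by a strip of orbit segments, and the two adjacent polygons lie on opposite sides of this strip.
\item The vertices lie on closed orbits, called \textbf{corner orbits}, which meet the polygons only at vertices.
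\end{itemize}
For a corner orbit $\gamma$, let $4q_\gamma$ be the total number of half-leaves that enter the corners at $\gamma$. Let $p_\gamma$ be the signed number of strip edges that run past a generic point of $\gamma$.
\end{defn}

\begin{constr}[Fried \cite{Fri83}; see {\cite[Section 2]{DS26}}] \label{constr:sum}
Let $\cT$ be a closed transverse surface, $P$ a patchwork, and $k \geq 1$. Blow up each corner orbit $\gamma$ to a boundary torus. This torus carries four parallel closed orbits, one for each half-leaf.

Tilting the strips makes $P$ an immersed transverse surface. Take $\cT$ and $k$ copies of $P$, and resolve their intersections by joining the sheets in the order in which the flow meets them. The result is an embedded transverse surface $\Sigma$, the \textbf{Fried sum}. Euler characteristics (taken in the blow-up) and numbers of crossings with an orbit are additive under this operation.

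On the torus of $\gamma$, the multicurve $\partial\Sigma$ has intersection number $\pm kp_\gamma$ with the meridian, and
$$Q_\gamma = \#(\gamma \cap \cT) + kq_\gamma$$
with each closed orbit. If $Q_\gamma>0$, it therefore has $\gcd(kp_\gamma,Q_\gamma)$ components.

Suppose that \emph{each $Q_\gamma$ is positive and divides $kp_\gamma$}. Then each component of $\partial \Sigma$ crosses each closed orbit on its torus once. Collapsing the tori along these slopes is a Goodman--Fried surgery, and by Shannon \cite{Sha20} the result is orbit equivalent to a smooth Anosov flow. This flow is almost equivalent to the original one. In it, $\Sigma$ becomes a closed transverse surface $\cT'$ that meets all the collapsed orbits.
\end{constr}

\parttitle{Part 2. Penner type Anosov flows}

\section{Twist diagrams} \label{sec:diagrams}

\subsection{Definition of twist diagrams}

Let $T$ be the quotient of $\R^2$ by a finite index subgroup of $\Z^2$, tiled by unit squares. Let $T^\circ$ be the complement of the vertices. The squares form horizontal \textbf{rows} and vertical \textbf{columns}. The \textbf{band} of a row or column is its closed middle third. Note that $T^\circ$ retracts onto the union of the bands. Write $S^1=\R/\Z$.

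\begin{defn}
A \textbf{twist diagram} $\cD$ consists of such a torus $T$, together with:
\begin{itemize}
\item a map $\theta: T^\circ \times S^1 \to S^1$ with $\theta(p,t)=\theta(p,0)+Nt$ for some $N \geq 1$;
\item finitely many disjoint curves in $T^\circ \times S^1$, each lying in a level set of $\theta$ and covering the core of a row or column, with every core covered.
\end{itemize}
The \textbf{degree} of a curve is the degree of this covering. The diagram is \textbf{simple} if each row and each column has exactly one curve.
\end{defn}

Dividing $\theta$ by an integer, we may assume that its level sets are connected. Each level set covers $T^\circ$, so it completes to a closed square-tiled surface with closed $1$-forms $dx$ and $dy$. Each curve is the core of an annulus in its level set that covers a band. These \textbf{row annuli} and \textbf{column annuli} are disjoint.

\begin{constr} \label{constr:model}
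Fix a smooth function $\nu$ that equals $0$ on $[0,\frac13]$, equals $1$ on $[\frac23,1]$, and has positive derivative in between. Choose a smooth positive function $\rho$ on $T$ that equals $1$ on the column bands and is independent of $y$ on each row band.

On a row annulus, rotate the circle at height $y$ to the right by the fraction $\nu(y)$ of its length, measured by $\rho\,dx$. On a column annulus, rotate the circle at position $x$ upwards by the fraction $\nu(x)$ of its length. Writing $m$ for the length of the circles, these \textbf{shears} act on tangent vectors by
\begin{equation} \label{eq:shear}
\begin{aligned}
(\rho\,dx,\ dy) &\mapsto (\rho\,dx+m\nu'(y)\,dy,\ dy) && \text{on a row annulus},\\
(\rho\,dx,\ dy) &\mapsto (\rho\,dx,\ dy+m\nu'(x)\,dx) && \text{on a column annulus}.
\end{aligned}
\end{equation}
The \textbf{model flow} of $\cD$ is obtained from the flow along the $S^1$ factor by cutting along the annuli and regluing by the shears.

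Let $S$ be the completion of a level set containing none of the curves. The first return map extends to a diffeomorphism $g$ of $S$, the \textbf{monodromy}. Its isotopy class relative to the vertices does not depend on $\rho$.
\end{constr}

\subsection{Marking periodic orbits}

Let $X \subset S$ be a finite $g$-invariant set containing the vertices. Suppose the orbit of every other $p \in X$ lies over the interior of a row band and misses the column annuli. Let $J_p$ be the largest horizontal segment through $p$ whose orbits miss the interiors of the column annuli. We call $X$ \textbf{separated} if $J_p \cap X=\{p\}$ for all such $p$.

\begin{prop} \label{prop:marked}
If $X$ is separated, then $g|_{S \setminus X}$ is isotopic to an oriented pseudo-Anosov map.
\end{prop}

\begin{proof}
Call a nonconstant path $\ell$ \textbf{increasing} if $dx \geq 0$ and $dy \geq 0$ along it, and give it the length $\int_\ell (\rho\,dx+dy)$. By \eqref{eq:shear}, shears preserve increasing paths and never shorten them.

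\emph{Step 1: If $\ell$ is increasing with endpoints in $X$, the length of $g^n\ell$ tends to infinity.}
For a vertex $p$, let $J_p$ be the closure of the complementary region of the bands in $S$ that contains $p$. If $\ell$ starts at $p \in X$, it must leave $J_p$, since $J_p$ contains neither another point of $X$ nor an increasing loop. Let $z$ be the point where it first leaves. Then one of the following holds:
\begin{itemize}
\item Every subpath starting at $z$ has $\int dy>0$, and the orbit of $z$ meets a row annulus below its top boundary.
\item Every subpath starting at $z$ has $\int dx>0$, and the orbit of $z$ meets the left boundary of a column annulus.
\end{itemize}
In either case, the shear on that annulus lengthens the path. So some iterate of $\ell$ is strictly longer than $\ell$.

If the lengths of the $g^n\ell$ were bounded, a subsequence would converge to an increasing path with endpoints in $X$. All iterates of this path would have the limiting length, which we have just excluded.

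\emph{Step 2: No essential nonperipheral curve $c \subset S \setminus X$ is periodic up to isotopy.}
Pull $c$ tight to a geodesic $c^*$ made of straight segments between points of $X$, and let $\ell$ be one of these segments. Reversing $x$ and inverting $g$ preserves our setting, so we may assume that $\ell$ is increasing. Let $\delta_\pm \subset S$ be the multicurves $\{x \mp y \equiv \text{const} \bmod 1\}$, chosen to miss $X$. By \eqref{eq:shear}, the slope of $\delta=g^{-n}\delta_-$ is everywhere negative.

Work in the completed universal cover of $S \setminus X$. A lift of $\delta$ that crosses a lift of $c^*$ in a copy of $\ell$ cannot meet it again. Otherwise they would bound a flat bigon with a corner on $\ell$, whose side along $c^*$ has interior angles at least $\pi$. By Gauss--Bonnet, the other side would turn towards the direction of $\ell$ by at least the angle at that corner. It would then be parallel to $\ell$ somewhere, which is impossible.

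So all intersections of $\delta$ with $\ell$ are essential, and
$$i(g^nc,\delta_-)=i(c,\delta) \geq \#(g^n\ell \cap \delta_-) \geq \int_{g^n\ell}(dx+dy)-1.$$
This is unbounded by Step 1, so $c$ is not periodic. Hence $g|_{S \setminus X}$ is isotopic to a pseudo-Anosov map, of dilatation $\lambda$ say.

\emph{Step 3: This map is oriented.}
The multicurve $g^n\delta_+$ is increasing, so all its crossings with $\delta_-$ have one sign, independent of $n$. The algebraic intersection numbers thus have constant sign and grow like $\lambda^n$. No eigenvalue on homology exceeds $\lambda$ in modulus, so the leading one is $+\lambda$.
\end{proof}

In particular, we may take $X$ to be the set of vertices. We write $\phi_\cD$ for the suspension flow of the resulting pseudo-Anosov map.

\subsection{Penner type mapping tori} \label{subsec:penner}

Let $\alpha$ and $\beta$ be transverse multicurves on a closed surface $S$, whose complementary regions are discs with at least four corners. Puncture each region once to get $S^\circ$. A map of $S^\circ$ is of \textbf{Penner type} if it is isotopic to
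$$\sigma\,\tau_\alpha^{n_1}\tau_\beta^{-m_1}\cdots\tau_\alpha^{n_k}\tau_\beta^{-m_k}.$$
Here $\sigma$ preserves $\alpha$ and $\beta$, and each $n_i$ or $m_i$ assigns a nonnegative twisting exponent to every component of $\alpha$ or $\beta$ respectively.

\begin{lemma} \label{lemma:diagram}
A flow as in Theorem \ref{thm:penner} is almost equivalent to $\phi_\cD$ for some twist diagram $\cD$.
\end{lemma}

\begin{proof}
Let $f$ be the first return map. Every $\sigma$-orbit of curves is twisted, for otherwise the twisted orbits would not fill $S^\circ$ and $f$ would have a periodic curve. Smoothing the crossings of $\alpha \cup \beta$ gives a track that is invariant under $\sigma$ and the twists. By Penner's theorem \cite{Pen88}, applied to a power of $f$, this track fully carries the unstable foliation, with one prong in each cusp.

The orientation of the foliation orients the track, and hence $\alpha$ and $\beta$. Tile $S$ by squares dual to $\alpha \cup \beta$, with $x$ increasing along $\alpha$ and $y$ along $\beta$. The twists are then isotopic to rightward and upward shears. Since $f$ and the twists preserve the orientation of the track, so does $\sigma$. We may thus take $\sigma$ to permute the squares by translations.

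The squares with lower left corner at a given vertex correspond to the outgoing unstable prongs there, and $f$ permutes the prongs as $\sigma$ does. A closed orbit of the Anosov flow has only one outgoing unstable half-leaf. So each vertex of $T=S/\langle\sigma\rangle$ is the lower left corner of only one square, and $T$ is a flat torus.

The mapping torus of $\sigma$ is a circle bundle $T^\circ \times S^1$. Let $\theta$ be its fibration over $S^1$. For each Dehn twist in the product, place the corresponding curve in its own level set, in order. This twist diagram has monodromy isotopic to $f$.
\end{proof}

\section{Proof of Theorem \ref{thm:penner}} \label{sec:pennerproof}

\subsection{Simple diagrams}

\begin{lemma} \label{lemma:simple}
For each twist diagram $\cD$ there is a simple one $\cD'$, with curves of the same degrees, such that $\phi_\cD$ and $\phi_{\cD'}$ are almost equivalent.
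\end{lemma}

\begin{proof}
Divide a row or column that has $j$ curves into $j$ parallel ones. Move one curve over each, within its level set. Puncture at the new vertices and rescale the tiles to unit squares. The new pseudo-Anosov map is oriented. Filling in the new punctures therefore gives a pseudo-Anosov map isotopic to the old one.
\end{proof}

\begin{lemma} \label{lemma:flat}
If $\cD$ is simple and all its curves have degree one, then $\phi_\cD$ is almost equivalent to a suspension Anosov flow.
\end{lemma}

\begin{proof}
Each circle $\{p\} \times S^1$ meets the row annuli at most once and the column annuli at most once, in different points. So there is a map $\theta':T^\circ \times S^1 \to S^1$ that is an increasing homeomorphism on each circle, equals $0$ on the row annuli, and equals $\frac12$ on the column annuli. Indeed, define it over the crossings of the bands, then over the rest of the bands, where the space of choices on each circle is contractible. Extend it by retracting $T^\circ$ to the bands.

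The shears preserve $\theta'$. Hence $\theta'^{-1}(\frac14) \cong T^\circ$ is a global cross section of the model flow. By Lemma \ref{lemma:transfer}, $\phi_\cD$ is almost equivalent to the suspension of an oriented pseudo-Anosov map of $T^\circ$. By the Poincar\'e--Hopf formula, this map extends to an Anosov map of $T$.
\end{proof}

\subsection{Lowering the degrees}

For $u \in \Z^2$, let $D_u(z)=z+\det(u,z)u$. Let $e_1,e_2$ be the standard basis, let $a \geq 1$ and $b \geq 2$, and put
$$w=(1,b), \qquad w'=-D_w(e_1)=(b-1,b^2).$$
Conjugating $D_{e_1}$ by $D_w$ gives $D_{w'}$, so
\begin{equation} \label{eq:key}
D_{w'}^{-a}D_w=D_wD_{e_1}^{-a}.
\end{equation}

\begin{prop} \label{prop:lower}
Suppose a row or column of $\cD$ has a single curve $C$, of degree $a$. Then $C$ can be replaced by $a$ curves of degree one, giving a twist diagram $\cD'$ with $\phi_{\cD'}$ almost equivalent to $\phi_\cD$.
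\end{prop}

\begin{proof}
By symmetry we treat a row.

\emph{Step 1: The new diagram.}
Let $\xi \in \R/\Z$ be a coordinate along the row, with $d\xi$ proportional to $\rho\,dx$ on its band. Take $\rho$ very large on one of the gaps that the column bands leave in this band. We can then assume that the column bands cross the row within $|\xi| \leq \epsilon$, where $\epsilon$ is as small as we wish.

Over the interior of the row, choose coordinates $((\xi,t),y) \in (\R^2/\Lambda) \times (0,1)$ in which the circle fibers have direction $e_2$, the map $\theta$ depends only on $t$, and $C$ is given by $t \in \Z$. The lattice $\Lambda$ is generated by $(0,a)$ and some $w=(1,b)$, where we may take $b \geq 2$. The column annuli pass through the \textbf{boxes} $p+[-\epsilon,\epsilon] \times (0,1)$, for $p \in \Z^2/\Lambda$. Call $p$ \textbf{occupied} if its box meets a column annulus.

Choose a smooth function $r$ with $r(\xi+1)=r(\xi)+1$ and $r=0$ on $[-\frac14,\frac14]$. Replace $C$ by $\{t-br(\xi) \in \Z\}$, which consists of $a$ curves of degree one. Over the band of our row, replace $\theta(t)$ by $\theta(t-br(\xi))$. Leave $\theta$ unchanged over the other bands, and extend it by retraction. This defines $\cD'$.

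\emph{Step 2: Linear flows.}
Let $\psi$ and $\psi'$ be the model flows of $\cD$ and $\cD'$ with the column shears omitted. Both preserve the tori $(\R^2/\Lambda) \times \{y\}$.

Spread each jump of $\psi$ evenly over the following unit of $t$. This conjugates $\psi$ to the linear flow of direction $e_2+a\nu(y)e_1$. The conjugacy fixes the points of $\Z^2/\Lambda$. It is the identity at $y=\frac13$, and $D_{e_1}^a$ at $y=\frac23$.

For $\psi'$, first slide the new annuli along the circle fibers to $\{t-b\xi \in \Z\}$. The same procedure gives the direction $e_2+\nu(y)w$, with a conjugacy that goes from the identity to $D_w$.

As $y$ goes from $\frac13$ to $\frac23$, the direction of $\psi$ turns clockwise through
$$e_2, \quad w', \quad w, \quad e_2+ae_1.$$
On the three resulting intervals of $y$, let $\Phi_y$ be
$$\mathrm{id}, \qquad D_{w'}^{-a}, \qquad D_{w'}^{-a}D_w$$
respectively. Since $aw'$ and $w$ lie in $\Lambda$, these maps descend to $\R^2/\Lambda$ and fix $\Z^2/\Lambda$. They send the four vectors above to
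$$e_2, \quad w', \quad w+abw', \quad e_2+w.$$
These all lie in the first quadrant, so the image directions sweep exactly once from $e_2$ to $e_2+w$. After reparametrizing $y$, the family $\Phi$ thus sends orbits of $\psi$ to orbits of $\psi'$. By \eqref{eq:key}, in the original coordinates it merely slides points along the circle fibers at both ends of the band.

\emph{Step 3: Removing the two discontinuities.}
At each of two levels $y_0$, the map $\Phi_y$ jumps by precomposition with $D_u^n$, where $(u,n)$ is $(w',-a)$ or $(w,1)$. The orbits in this level are closed, have direction $u$, and are labelled by $\zeta=\det(u,\cdot)$.

For each value $j$ of $\zeta$ at an occupied point, remove the orbit $\zeta=j-\frac12$. Between that orbit and the next removed one, put $\eta=\zeta-j$. Since $nu \in \Lambda$, we have $D_u^n(z)=z+n\eta(z)u$ on $\R^2/\Lambda$. So the jump slides points along their orbits, by an amount that is continuous off the removed orbits.

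We undo this slide gradually. For $y$ slightly above $y_0$, let $u_y$ be the direction of $\psi$, scaled to have the same second coordinate as $u$. Let $\eta_y$ be the average of $\eta$ over a centered $\zeta$-interval of length $K(y-y_0)$, multiplied by a cutoff in $y$. The cutoff equals $1$ near $y_0$ and vanishes before this length reaches $\frac12$. Precompose $\Phi_y$ with
$$z \mapsto z-n\eta_y(z)u_y.$$
We have $\partial_\zeta\eta_y=O(1/(K(y-y_0)))$ and $\det(u,u_y)=O(y-y_0)$, so the derivative of $\eta_y$ along the flow is $O(1/K)$. For large $K$, the displayed map is therefore an increasing homeomorphism of every orbit.

The corrected family $\Psi$ is an orbit equivalence from $\psi$ to $\psi'$ over the band, off finitely many closed orbits. It still fixes the occupied points.

\emph{Step 4: Restoring the column shears.}
For small $\epsilon$, the removed orbits miss the boxes. Near an occupied point, $\Psi$ sends the orbit with coordinate $\xi$ to the orbit with coordinate $\kappa(y)\xi$. Here $\kappa$ is continuous, positive, independent of $\epsilon$, and equal to $1$ at both ends of the band.

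The column annuli in a box can be pushed back along the orbits of either flow, keeping their order, until they are close to the occupied point. So after sliding along orbits, $\Psi$ preserves the coordinate $t$ on the column annuli. It then moves each of them by an isotopy within its level set, inside the region $|\xi| \leq \frac14$ where the two diagrams agree. Taper off the slides at the two ends of the band, and extend $\Psi$ by the identity.

Now reglue along the column annuli. We find that, off finitely many closed orbits, the model flow of $\cD$ is orbit equivalent to the suspension of a map isotopic to the monodromy of $\cD'$.

The vertices and the removed orbits form a separated set, because between consecutive removed orbits of a level there is an orbit of $\psi$ through the interior of a column annulus. Proposition \ref{prop:marked} and Lemma \ref{lemma:transfer} finish the proof.
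\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:penner}]
Take the diagram given by Lemma \ref{lemma:diagram} and make it simple by Lemma \ref{lemma:simple}. Apply Proposition \ref{prop:lower} once to each row and each column, so that all curves have degree one. Make the diagram simple again, and apply Lemma \ref{lemma:flat}.
\end{proof}

\parttitle{Part 3. Totally periodic Anosov flows}

\section{Near sections} \label{sec:near}

\begin{defn}
A \textbf{near section} of an Anosov flow is a closed embedded transverse surface $\cT$ such that the orbits disjoint from $\cT$ form a finite set $V$ of closed orbits.
\end{defn}

The components of $\cT$ are oriented and foliated, so they are tori. The following is all we need to know about totally periodic flows.

\begin{thm}[Barbot--Fenley {\cite[Theorems B and C]{BF15}}] \label{thm:bf}
For a totally periodic Anosov flow, the tori bounding the Seifert pieces can be made transverse to the flow. Only finitely many orbits then stay in a piece, and they are closed. In other words, these tori form a near section.
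\end{thm}

\subsection{Complexity}

Let $\cS \subset \cT$ be the set of points whose forward orbit never returns to $\cT$. Such an orbit accumulates only on $V$, so it lies in a stable half-leaf of some $v \in V$. Conversely, every orbit in such a half-leaf has a last point on $\cT$, and these points form a closed stable leaf of $\cT$. Thus $\cS$ consists of two closed stable leaves for each $v \in V$.

Reversing time gives a union $\cU$ of closed unstable leaves. The first return map is a diffeomorphism
$$F:\cT \setminus \cS \to \cT \setminus \cU$$
that preserves both oriented foliations. The \textbf{complexity} of $\cT$ is the triple
$$\bigl(\#V,\ \#\pi_0(\cT),\ \#(\cS \cap \cU)\bigr),$$
ordered lexicographically. Its last entry counts the nonclosed orbits that cross $\cT$ exactly once. We call $\cT$ \textbf{reduced} if deleting any component enlarges the set of missed orbits.

\begin{lemma} \label{lemma:cross}
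If $\cT$ is reduced and $V \neq \emptyset$, then $\cS$ meets $\cU$ on every component $T$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of points of $T$ whose orbits meet no other component. It is closed and nonempty. If $T$ missed $\cS$, then $F(T)$ would be a component, necessarily $T$ itself. Then $T$ would be a global cross section and $V$ would be empty. So $T$ meets $\cS$, and likewise $\cU$.

Suppose that $\cS \cap \cU \cap T=\emptyset$. Then all closed leaves in $T$ are parallel. All crossings of the two foliations have the same sign, so no closed stable leaf in $T$ meets a closed unstable leaf.

We claim that the forward orbit of every point on a closed unstable leaf $\ell \subset T$ meets another component. Otherwise, by induction, every $F^n(\ell)$ would be a closed unstable leaf in $T$. Their lengths would tend to infinity, whereas the closed leaves of a foliation of the torus have bounded length.

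Now let $z \in \Omega$ and let $L \subset T$ be its stable leaf. Forward orbits from $L$ meet no other component. By the claim, $L$ misses $\cU$, so $F^{-1}$ maps all of $L$ into the stable leaf of $F^{-1}(z) \in \Omega$. Repeating this shows that $L \subset \Omega$.

By symmetry, $\Omega$ is saturated by both foliations. Hence $\Omega=T$, which contradicts the claim.
\end{proof}

\subsection{Strips and signs} \label{subsec:graph}

Until the end of Section \ref{sec:moves}, assume that $\cT$ is reduced and $V \neq \emptyset$.

By Lemma \ref{lemma:cross}, $\cS \cup \cU$ cuts each component $T$ into quadrilaterals. By Poincar\'e--Bendixson, each of these is foliated as a product. So the universal cover $\widetilde T$ has $C^1$ coordinates $(x,y) \in \R^2$ in which the stable leaves are the vertical lines, oriented up, and the unstable leaves are the horizontal lines, oriented right. Deck transformations and lifts of $F$ are products of two increasing maps, and we use the same letter for such a map and for its factors.

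The lifts of $\cS$ and $\cU$ cut $\widetilde T$ into \textbf{vertical} and \textbf{horizontal strips} respectively. Let $s$ and $h$ be the deck transformations given by the oriented closed stable and unstable leaves. They are primitive. Let $n(T) \geq 1$ be their intersection number.

Every deck transformation can be written as $h^\alpha s^\beta$ with $\alpha,\beta \in \frac{1}{n(T)}\Z$. It moves all vertical strips to the right if $\alpha>0$, and all horizontal strips up if $\beta>0$. If $\alpha=0$, it is a power of $s$.

Form a directed graph whose vertices are the components of $\cT$. Each annulus $A$ of $\cT \setminus \cS$ gives an edge, from the torus containing $A$ to the torus containing $F(A)$. By transitivity, this graph is strongly connected.

The annulus $F(A)$ misses $\cU$, so neither it nor $A$ contains a closed stable leaf. Hence $s$ moves all the vertical lines in a strip over $A$ in the same direction. Call $A$ \textbf{positive} if they move right, and \textbf{negative} if they move left. A lift of $F$ conjugates $s$ to $h$ in the first case, and to $h^{-1}$ in the second. So in a strip over $F(A)$, the map $h$ moves the horizontal lines up if $A$ is positive and down if $A$ is negative.

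The holonomy of a leaf of $\cS$ or $\cU$ is that of an orbit in $V$, so it is contracting or expanding. Adjacent annuli therefore have opposite signs. Thus at each vertex, the signs of the outgoing edges sum to zero, and so do the signs of the incoming edges.

\begin{lemma} \label{lemma:cycle}
If $\cT$ is disconnected, then each vertex $T$ is the base point of a simple directed cycle of length at least two whose first and last edges have the same sign.
\end{lemma}

\begin{proof}
Write $\epsilon(A)=\pm1$ for the sign of an edge. By the above, $\epsilon$ is a $1$-cycle. For a $1$-cycle $z$, let $\Theta(z)=\sum\epsilon(A)z(A)$, summed over the edges with exactly one endpoint at $T$. Then $\Theta(\epsilon)>0$.

If the lemma failed, $\Theta$ would vanish on all simple directed cycles. But in a strongly connected graph, these span the space of $1$-cycles.
\end{proof}

\section{Basic moves} \label{sec:moves}

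\subsection{Parallelogram move}

\begin{prop} \label{prop:parallelogram}
Let $T$ be a component of $\cT$. If $\cT \neq T$ or $n(T) \geq 2$, then some almost equivalent Anosov flow has a near section of smaller complexity.
\end{prop}

\begin{proof}
Write $n=n(T)$. Choose a simple cycle based at $T$, of length $k$, whose first and last edges have the same sign. We use Lemma \ref{lemma:cycle} if $\cT \neq T$, and any loop otherwise. In particular, $k \geq 2$ if $n=1$.

\emph{Step 1: A deck transformation.}
We are free to reverse the orientation of the unstable foliation, which inverts $h$ and changes all signs.
\begin{itemize}
\item If $n \leq 2$, make the first and last edges negative, and put $\tau=h^{1/n}s^{1/n}$.
\item If $n \geq 3$, there is a deck transformation $h^{1/n}s^{j/n}$ with $j$ prime to $n$ and $|j|<n/2$. Choosing the orientation suitably, we get $\tau=h^{1/n}s^{\beta_0}$ with $0<\beta_0<\frac12$.
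\end{itemize}

\emph{Step 2: The parallelogram.}
Every horizontal strip crosses every vertical strip. So the return map $F^k$ along our cycle lifts to a homeomorphism
$$g:I_0 \times \R \to \R \times J_0,$$
whose domain lies in a vertical strip of the first edge and whose image lies in a horizontal strip of the last edge.

For any deck transformation $\lambda$, both factors of $\lambda g$ have fixed points, since $I_0$ and $J_0$ are bounded. Closed orbits are hyperbolic, so these fixed points are all repelling in the first factor and all attracting in the second. Hence $\lambda g$ has a unique fixed point $z$. It increases horizontal distances from $z$ and decreases vertical ones. In particular:
\begin{itemize}
\item[$(*)$] $\lambda g$ moves a segment of negative slope issuing from $z$ into the open sector between that segment's ray and the horizontal.
\end{itemize}

Let $a$, $c$, $b$ be the fixed points of $\tau g$, $g$, $\tau^{-1}g$. Each lies on a closed orbit that crosses $\cT$ exactly $k$ times and $T$ exactly once. Since $\tau g(c)=\tau c$ is northeast of $c$, the point $a$ lies to the left of $c$ and above $\tau c$. Likewise, $\tau b$ lies to the right of $\tau c$ and below $c$.

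Let $D$ be the region between the two descending paths from $a$ to $\tau b$ given by
$$[a,c] \cup g[c,b] \qquad \text{and} \qquad \tau g[a,c] \cup \tau[c,b].$$
By $(*)$ at $a$ and at $b$, the second path lies above the first. So $D$ is a quadrilateral with vertices $a$, $c$, $\tau b$, $\tau c$. It contains the rectangle with opposite corners $c$ and $\tau c$. These corners lie in different vertical strips and different horizontal strips, so the interior of $D$ contains a lift of a point of $\cS \cap \cU$.

\emph{Step 3: The parallelogram embeds in $T$, except at its vertices.}
Let $\sigma=[a,c] \cup [c,b]$. Let $I \subset I_0$ be the horizontal projection of $\sigma$, and $J \subset J_0$ the vertical projection of $g\sigma$. We first check that $I$ and $sI$ have disjoint interiors.
\begin{itemize}
\item Suppose $k \geq 2$. A lift of $F$ takes $I_0 \times \R$ into a vertical strip of the next torus and conjugates $s$ to $h^{\pm1}$. So $I_0 \cap sI_0=\emptyset$. Symmetrically, $J_0 \cap hJ_0=\emptyset$.
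\item Suppose $k=1$ and $n \geq 3$. The path $g\sigma$ runs from $\tau^{-1}a$ to $\tau b$. Since $h\tau^{-2}$ moves vertical strips to the right, $gI$ and $hgI$ are disjoint. Hence so are $I$ and $sI$.
\item Suppose $k=1$ and $n=2$. Then $gs^{-1}=hg$ and $\tau^2=hs$, so $\tau^{-1}g$ fixes $s^{-1}a$. Hence $b=s^{-1}a$.
\end{itemize}
It follows that $\sigma$ projects to an embedded arc or an essential simple closed curve in $T$.

Let $B$ be the rectangle with opposite corners $a$ and $\tau b$. It extends from $I$ to $\tau I$ horizontally and from $J$ to $\tau J$ vertically. Its interior contains $D \setminus \{a,\tau b\}$. We claim that the interiors of $B$ and $\lambda B$ can meet only if $\lambda \in \{1,\tau^{\pm1}\}$.

If they meet, the exponents of $\lambda$ are bounded in absolute value by those of $\tau$. For $n \geq 3$ this proves the claim. For $n \leq 2$, the remaining candidates up to inversion are $\tau s^{-1}$ and, if $n=1$, also $\tau s^{-2}$ and $\tau h^{-1}$. The first edge is negative, so $\tau s^{-1}I$ and $\tau s^{-2}I$ lie to the right of $\tau I$. If $n=1$, then $k \geq 2$ and the last edge is negative, so $\tau h^{-1}J$ lies above $\tau J$. This proves the claim.

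By $(*)$ at $c$, the two rays from $c$ through $a$ and $b$ separate $D$ from $\tau^{-1}D$, and these two regions meet only at $c$. Together with the claim, this shows that distinct translates of $D$ meet only in common vertices.

\emph{Step 4: The Fried sum.}
Project $D$ to $T$ and push it slightly forward. Its sides are paired by the two strips of orbit segments that run from $\sigma$ to $g\sigma$. By Step 3, this is a patchwork.

The corners at $a$ and $\tau b$ contain no half-leaves, while those at $c$ and $\tau c$ contain two each. Exactly two strip edges run along the orbit of $c$, so $p_c$ is even. With $k$ copies of the patchwork, we get
$$Q_a=Q_b=k, \qquad Q_c=2k.$$
These divide $kp_a$, $kp_b$ and $kp_c$ respectively. So Construction \ref{constr:sum} gives a closed transverse surface $\cT'$ in an almost equivalent Anosov flow. It misses no new orbits, so it is a near section.

The strips cut each torus of the cycle along one image of $\sigma$, which does not separate that torus. An orbit on one side of a strip meets $k$ copies of $D$ and then $k$ tori. On the other side, it meets $k$ tori and then $k$ copies of $D$. So the Fried sum attaches every copy of $D$ to one of the cut tori, and $\cT'$ has no more components than $\cT$.

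Finally, a nonclosed orbit that crosses $\cT'$ once must cross $\cT$ once and miss the interior of $D$. By Step 2, the last entry of the complexity has dropped.
\end{proof}

\subsection{Checkerboard move}

\begin{prop} \label{prop:checkerboard}
If $\cT$ is a single torus $T$ and $n(T)=1$, then some almost equivalent Anosov flow has a near section that misses fewer orbits.
\end{prop}

\begin{proof}
Fix $v \in V$. Let $U$ be a small transverse rectangle at $v$, with product coordinates centered at $v$ and local return map $\mu$. Let $h_\pm \subset \cU$ be the closed leaves given by the right and left unstable half-leaves of $v$. Let $s_\pm \subset \cS$ be those given by the upper and lower stable half-leaves.

\emph{Step 1: Four closed orbits.}
For signs $i$ and $j$, the single point of $h_i \cap s_j$ lies on an orbit homoclinic to $v$. Take $U$ so small that these four orbits meet it only on the axes.

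By shadowing, there is a closed orbit $\gamma_{ij}$ that follows this homoclinic orbit once and then winds many times around $v$. It meets $U$ in a sequence of consecutive $\mu$-iterates in the quadrant $(i,j)$. It meets $T$ in a single point $z_{ij}$. This point is as close as we wish to $h_i \cap s_j$, and is displaced from it into the quadrant $(i,j)$.

What follows is symmetric under reversing the orientation of either foliation. So it is enough to check local statements at $\gamma_{++}$.

\emph{Step 2: Two quadrilaterals.}
At a point $z$ of a closed orbit, the return map is linear in suitable $C^1$ product coordinates. These extend to any transverse rectangle with a corner at $z$. By the \emph{segment from $z$} to the opposite corner, we mean the diagonal in these coordinates. The flow takes such segments to such segments.

From $z_{ij}$ draw two segments, each ending at the next of our four points. One follows $h_i$ in the direction $-i$, and the other follows $s_j$ in the direction $-j$. This gives eight \textbf{edges}.

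Four edges meet $z_{++}$. The one going up lies in the northwest quadrant of $z_{++}$, and the one going right lies in the southeast quadrant. The ones going left and down both lie in the southwest quadrant, and the former is the flatter. So the edges form an embedded graph isotopic to $h_+ \cup h_- \cup s_+ \cup s_-$.

This graph cuts $T$ into four quadrilaterals. Color them as a checkerboard, so that the black ones lie in the directions $\pm(i,j)$ from each $z_{ij}$.

\emph{Step 3: Eight triangles.}
Flow the edges near $s_\pm$ forward into $U$, and the edges near $h_\pm$ backward into $U$. Each becomes an arc that crosses one half-axis. Draw the \textbf{radial} segments from its two endpoints to $v$.

The three arcs bound a triangle. Indeed, at the endpoint from which the edge was drawn, the edge and the radial side are segments of different slopes. At the other endpoint, they lie in different quadrants.

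An edge covers less than one turn of its closed leaf. So its endpoints are less than one fundamental domain of $\mu$ apart along the half-axis. All their other $\mu$-iterates therefore lie outside the smallest rectangle containing the triangle. Thus the triangles meet our five closed orbits only at vertices.

Pair each side of a black quadrilateral with the corresponding side of a triangle. Along the two edges near $s_+$, the black quadrilateral lies above the edge and the triangle lies below it. Along the two edges near $h_+$, the black quadrilateral lies to the right and the triangle to the left.

The four radial sides ending on $\gamma_{++}$ are $\mu$-iterates of one another. Two have their triangle on the clockwise side and two on the counterclockwise side, so we can pair them as well. The two black quadrilaterals and the eight triangles now form a patchwork.

\emph{Step 4: The Fried sum.}
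At $z_{++}$, the northeast black corner contains two half-leaves and the southwest one contains none. The radial sides leave $\gamma_{++}$ to the southwest. So at $\gamma_{++}$, the triangles on the up and right edges contain one half-leaf each, and the other two contain none. At $v$, each triangle contains one half-leaf. With $k=1$, we get
$$Q_{\gamma_{ij}}=1+1=2, \qquad Q_v=0+2=2.$$
It remains to see that all the $p_\gamma$ are even. Just after $z_{ij}$, exactly two strip edges run along $\gamma_{ij}$, so $p_{\gamma_{ij}}$ is even.

The patchwork has $10$ polygons and $16$ strips, and $T$ is punctured four times. So the Fried sum has Euler characteristic $10-16-4=-10$. Being orientable, it has an even number of boundary components. This number is $8+\gcd(p_v,2)$, so $p_v$ is even.

Construction \ref{constr:sum} now gives a near section of an almost equivalent Anosov flow, whose missed orbits lie in $V \setminus \{v\}$.
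\end{proof}

\section{Proof of Theorem \ref{thm:periodic}} \label{sec:periodicproof}

Let $\phi^t$ be a transitive totally periodic Anosov flow with orientable foliations. It has a near section by Theorem \ref{thm:bf}. Among all near sections of Anosov flows almost equivalent to $\phi^t$, choose $\cT$ of least complexity. Then $\cT$ is reduced.

If $V \neq \emptyset$, then either Proposition \ref{prop:parallelogram} or Proposition \ref{prop:checkerboard} lowers the complexity. Hence $V=\emptyset$. The first return map is then defined on all of $\cT$, and any component of $\cT$ is a global cross section. So $\phi^t$ is almost equivalent to a suspension Anosov flow, and it has a genus one Birkhoff section. \qed

\end{document}
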